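\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Cp}{\mathcal{C}_+}
\newcommand{\Dv}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\udim}{\underline{\dim}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}

\title{The root property of $c$-vectors and their coincidence with $d$-vectors beyond finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

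\begin{document}
\maketitle

\begin{abstract}
Nakanishi and Stella proved that in finite type the positive $c$-vectors and the non-initial $d$-vectors of a cluster algebra coincide for every initial seed, and that they are roots. We find all mutation classes of quivers on which this coincidence holds. Besides finite type and rank two there are exactly four, the largest being that of the four-punctured sphere. We also prove the Root Conjecture of Nakanishi, Stella and Zelevinsky: for every skew-symmetrizable exchange matrix, each $c$-vector is a root of the Cartan counterpart. It is in fact a Schur root, and it is real exactly when its support is acyclic.
\end{abstract}

\section{Introduction}

\subsection{Background}

Let $B=(b_{ij})_{i,j\in I}$ be a skew-symmetrizable integer matrix, and let $Q(B)$ be its valued quiver, with an arrow $i\to j$ when $b_{ij}>0$. The \emph{Cartan counterpart} $A(B)$ has diagonal entries $2$ and off-diagonal entries $-|b_{ij}|$. We write $\Delta(A(B))\subset\Z^I$ for its Kac--Moody root system and $\alpha_i$ for the simple roots. The cluster algebra with principal coefficients at $B$ determines the set $\Cp(B)$ of positive $c$-vectors and the set $\Dv(B)$ of $d$-vectors of non-initial cluster variables \cite{FZ}.

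The main theorem of Nakanishi and Stella \cite{NS} says that, when $B$ is of cluster finite type,
\begin{equation}\label{eq:main}
\Cp(B)=\Dv(B),
\end{equation}
and lists this set by means of weighted Dynkin diagrams. They deduce that its elements are roots, and that the real ones are those supported on a tree. Two questions remain.

The first is the range of \eqref{eq:main}. It holds for acyclic quivers \cite{CK,NC} and in type $\widetilde A_{2,1}$, and it fails for the Markov quiver \cite[\S2.5]{NS}. It also fails in affine type $A$, where Marsh and Reiten found a $d$-vector that is not a root \cite{MR}.

The second is the \emph{Root Conjecture}, proposed in \cite[\S2.3]{NS} jointly with Zelevinsky: every $c$-vector of every skew-symmetrizable $B$ lies in $\Delta(A(B))$. It is known for skew-symmetric $B$, through quivers with potentials \cite{NC}, and for acyclic $B$ \cite{ST}. The first of these proofs does not extend directly, because a species need not have a nondegenerate potential \cite{LZ}. The recent categorical models of \cite{Fei} also assume a nondegenerate realization. We know of no earlier proof of the general case.

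\subsection{Main results}

We say that $B$ has \emph{property} (E) if $\Cp(B')=\Dv(B')$ for every $B'$ mutation equivalent to $B$. Thus every matrix of cluster finite type has property (E) by \cite{NS}.

\begin{thm}\label{thm:range}
An indecomposable skew-symmetric matrix has property {\rm(E)} if and only if it has rank at most two, or is of cluster finite type, or is of one of the cluster types
\[
\widetilde A_{2,1},\qquad \widetilde A_{2,2},\qquad \widetilde D_4,\qquad D_4^{(1,1)}.
\]
\end{thm}

Type $D_4^{(1,1)}$ is that of the sphere with four punctures. It contains the quiver made of a double arrow $1\Rightarrow2$ and four paths $2\to j\to1$. Keeping three, two or one of these paths gives the types $\widetilde D_4$, $\widetilde A_{2,2}$ and $\widetilde A_{2,1}$. We do not classify the non-skew-symmetric matrices with property (E).

The second theorem has no hypothesis on $B$. A \emph{Schur root} is a root that is the dimension vector of a brick, for the valued quiver $Q(B)$ over some finite field (see Section~\ref{sec:species}). A \emph{brick} is a representation whose endomorphism ring is a division ring.

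\begin{thm}\label{thm:root}
Let $B$ be any skew-symmetrizable matrix and let $c\in\Cp(B)$.
\begin{enumerate}
\item The vector $c$ is a Schur root of $\Delta(A(B))$. In particular, the Root Conjecture holds.
\item The root $c$ is real if and only if its support in $Q(B)$ contains no oriented cycle.
\item If $c$ is real, then $c\in\Dv(B)$.
\end{enumerate}
\end{thm}

More generally, every wall of the cluster scattering diagram is orthogonal to a root (Theorem~\ref{thm:walls}). For acyclic quivers this was observed in \cite[\S8]{GHKK}.

\begin{ex}
Consider
\[
B=\begin{pmatrix}0&1&-1\\-4&0&2\\4&-2&0\end{pmatrix}.
\]
Mutating at $1$ and then at $3$, the second $c$-vector becomes $(1,1,0)$ and then $c=(1,1,2)$. The former is the real root $s_1(\alpha_2)$. The latter is supported on an oriented cycle, and it is an imaginary root because $A(B)c=(-1,-6,-2)$.
\end{ex}

To prove Theorem~\ref{thm:root} we count all representations of $Q(B)$ over a finite field, without any relations. Such counts give scattering diagrams, by the work of Reineke \cite{Rei} and Bridgeland \cite{Br}. When $Q(B)$ has oriented cycles, the diagram has more incoming walls than the cluster scattering diagram. Our main observation is that these can be cancelled by giving suitable weights to the simple representations. The weights take the place of a potential. The link between incoming walls and simple representations is familiar from the study of attractor invariants; see \cite{MP}.

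Theorem~\ref{thm:range} should be compared with \cite{BMR,Yu2}, which determine when $d$-vectors are dimension vectors. It should also be compared with \cite{RS}, where almost the same list of surfaces arises from a recursion for $d$-vectors.

Section~\ref{sec:back} collects background. Theorem~\ref{thm:root} is proved in Section~\ref{sec:count}. Section~\ref{sec:sphere} treats type $D_4^{(1,1)}$, Section~\ref{sec:fail} gives the obstructions to property (E), and Section~\ref{sec:end} completes the proof of Theorem~\ref{thm:range}.

\section{More background}\label{sec:back}

\subsection{$c$-vectors and $d$-vectors}

Put $[a]_+=\max(a,0)$. For $n\in\Z^I$ and $k\in I$ set
\[
\inn_k(n)=\sum_j[-b_{kj}]_+n_j,\qquad \out_k(n)=\sum_j[b_{kj}]_+n_j .
\]
The $c$-vectors are sign-coherent \cite{GHKK}, and they are primitive because $C$-matrices are unimodular. Mutation at a positive $c$-vector $c_k$ replaces $c_k$ by $-c_k$, and every other $c_j$ by $c_j+[b_{kj}]_+c_k$, where $b_{kj}$ is taken in the current seed.

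By \cite[Proposition 1.4]{NZ}, a $c$-vector $c$ of $B$ becomes a $c$-vector of $\mu_k(B)$ when its $k$-th coordinate is replaced by a suitable one of the two numbers
\begin{equation}\label{eq:cmut}
\inn_k(c)-c_k,\qquad \out_k(c)-c_k .
\end{equation}
Sign-coherence then gives
\begin{equation}\label{eq:cbound}
c_k\le\max(\inn_k(c),\out_k(c))\qquad\text{for }c\in\Cp(B),\ c\ne\alpha_k .
\end{equation}

The $d$-vector of the initial variable $x_i$ is $-\alpha_i$. An exchange relation $xx'=M_++M_-$ gives $d(x)+d(x')=\max(d(M_+),d(M_-))$, coordinatewise.

\begin{lem}\label{lem:dineq}
Let $d$ and $d'$ be the $d$-vectors of one cluster variable with respect to the initial seed and to its mutation at $k$. For $j\ne k$ we have $d'_j=d_j$ and $d_k+d'_k\ge|b_{kj}|\,d_j$.
\end{lem}

\begin{proof}
Write $x_kx_k'=F_k$ and expand the variable as
\[
\sum_rP_rx_k^r=\sum_rP_rF_k^r(x_k')^{-r},
\]
where the $P_r$ do not involve $x_k$. Since $x_j$ does not divide $F_k$, we get $d'_j=d_j$. Moreover $d_k+d_k'$ is the difference between the largest and the smallest exponent of $x_k$.

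Suppose $d_j>0$. By the Laurent phenomenon for the mutation at $j$, the coefficient of $x_j^{-d_j}$ is a nonzero multiple of $F_j^{d_j}$. It therefore contains two exponents of $x_k$ that differ by at least $|b_{kj}|d_j$.
\end{proof}

\subsection{Scattering diagrams}

Fix positive integers $t_i$ with $t_ib_{ij}=-t_jb_{ji}$. Define a skew form on $\Z^I$ by $\omega(\alpha_i,\alpha_j)=t_ib_{ij}$. Fix also an integer $\ell$, and let $N_\ell$ be the set of nonzero vectors $n\ge0$ of height $\sum n_i\le\ell$.

Put $[k]=(v^k-v^{-k})/(v-v^{-1})$, and let $R$ be the ring $\mathbb{Q}[v^{\pm1}]$ with all $[k]$, $k\geq1$, inverted. Consider the nilpotent Lie algebra over $R$ with basis $X_n$, $n\in N_\ell$, and bracket
\[
[X_m,X_n]=[\omega(m,n)]\,X_{m+n},
\]
where terms of height greater than $\ell$ are zero. Let $G$ be the corresponding group. We may specialize $v$ to any positive real number and work over $\R$.

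For $\theta\in\Hom(\Z^I,\R)$, every $g\in G$ factors uniquely as
\[
g=g_\theta^-\,g_\theta^0\,g_\theta^+,
\]
where the logarithms of the factors involve only the $X_n$ with $\theta(n)<0$, $\theta(n)=0$ and $\theta(n)>0$, respectively. Let $\kappa_n(g,\theta)$ be the coefficient of $X_n$ in $\log g_\theta^0$. It commutes with specialization of $v$. We call $\theta\in n^\perp$ \emph{generic} if it vanishes on no lattice vector outside $\R n$.

The next lemma is the parametrization by initial data due to Kontsevich and Soibelman \cite{KS}.

\begin{lem}\label{lem:coord}
Choose a point $\theta_n\in n^\perp$ for each $n\in N_\ell$. For any family of scalars $(a_n)$ there is a unique $g\in G$ with $\kappa_n(g,\theta_n)=a_n$ for all $n$. This also holds after specializing $v$.
\end{lem}

\begin{proof}
By the Baker--Campbell--Hausdorff formula, $\kappa_n(g,\theta_n)$ is the coefficient of $X_n$ in $\log g$ plus a polynomial in the coefficients of smaller height.
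\end{proof}

We use the cluster scattering diagram in the following form.

\begin{thm}[{\cite[Theorems 1.12 and 2.13, \S5]{GHKK}; see also \cite{Na}}]\label{thm:GHKK}
Let $v=1$. There is an element $g_B\in G$ with the following properties.
\begin{enumerate}
\item[\rm(a)] Let $\theta\in n^\perp$ be generic and close enough to $\omega(n,\cdot)$. Then $\kappa_n(g_B,\theta)$ equals $(-1)^{k+1}/(k^2t_i)$ if $n=k\alpha_i$, and is zero if $n$ is not a multiple of a simple root.
\item[\rm(b)] Each seed has a simplicial cone in $\Hom(\Z^I,\R)$, its suitably normalized $g$-vector cone, whose facets are orthogonal to the $c$-vectors of the seed. In the interior of this cone $(g_B)^0_\theta=1$. At a generic point $\theta$ of a facet orthogonal to $c\in\Cp(B)\cap N_\ell$, we have $\kappa_c(g_B,\theta)\ne0$.
\end{enumerate}
\end{thm}

Here $g_B$ is the path-ordered product between the positive and the negative chamber, and $(g_B)_\theta^0$ is the wall-crossing element at a generic point of a wall. Part (a) says that all non-initial walls are outgoing. To fix signs, take $b_{12}=-b_{21}=1$ and $t_1=t_2=1$, and put $\Psi_n=\exp\sum_k(-1)^{k+1}X_{kn}/k^2$. Then
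\[
g_B=\Psi_{\alpha_1}\Psi_{\alpha_2}=\Psi_{\alpha_2}\Psi_{\alpha_1+\alpha_2}\Psi_{\alpha_1}.
\]

\subsection{Principal submatrices}

For $J\subset I$ let $B_J$ be the principal submatrix on $J$.

\begin{lem}\label{lem:sub}
We have $\Cp(B_J)=\Cp(B)\cap\Z^J$ and $\Dv(B_J)=\Dv(B)\cap\Z^J$. Consequently property {\rm(E)} passes from $B$ to $B_J$.
\end{lem}

\begin{proof}
The inclusions $\subset$ follow from the recursions, by mutating only in $J$. For the converse we use the following results of Cao and Li \cite{CL}.
\begin{itemize}
\item If $d_i(x)=0$, then $x$ and $x_i$ lie in a common cluster.
\item Variables that lie pairwise in common clusters all lie in one cluster.
\item The seeds containing given variables are connected by mutations fixing those variables.
\item Restriction to $\Z^J$ maps each $g$-vector cone of $B$ into one of $B_J$ (the enough $g$-pairs property).
\end{itemize}
By the first three, a variable whose $d$-vector lies in $\Dv(B)\cap\Z^J$ is obtained by mutations in $J$. This settles the $d$-vectors.

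Let $c\in\Cp(B)\cap\Z^J$, take $\ell$ large, and let $\theta$ be a generic point of a facet orthogonal to $c$. Setting $X_n=0$ for $n\notin\Z^J$ is a homomorphism compatible with the factorizations. It sends $g_B$ to $g_{B_J}$, by Theorem~\ref{thm:GHKK}(a) and Lemma~\ref{lem:coord}. Hence $\kappa_c(g_{B_J},\theta|_J)\ne0$.

The point $\theta|_J$ lies in a cone of $B_J$, and by Theorem~\ref{thm:GHKK}(b) it lies on a facet. By genericity the normal $c$-vector of this facet is proportional to $c$. Both are primitive, so $c\in\Cp(B_J)$.

The last assertion follows because mutations in $J$ commute with restriction to $J$.
\end{proof}

\section{Arbitrary type: the counting method}\label{sec:count}

\subsection{Representations of the valued quiver}\label{sec:species}

Let $p$ be a prime and put $K_i=\F_{p^{t_i}}\subset\overline\F_p$. When $b_{ij}>0$, take $t_ib_{ij}/\lcm(t_i,t_j)$ arrows $i\to j$. A \emph{representation} $M$ consists of finite-dimensional $K_i$-spaces $M_i$ and, for each arrow $i\to j$, a $K_j$-linear map $K_iK_j\otimes_{K_i}M_i\to M_j$. We do not require nilpotence. The dimension vector is $\udim M=(\dim_{K_i}M_i)_i$, and $S_i$ is the simple representation of dimension $\alpha_i$.

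This category is hereditary. Its Euler form $\dim_{\F_p}\Hom-\dim_{\F_p}\Ext^1$ is given by
\[
\langle\alpha_i,\alpha_j\rangle=t_i\delta_{ij}-t_i[b_{ij}]_+ .
\]
Thus
\begin{equation}\label{eq:euler}
\omega(m,n)=\langle n,m\rangle-\langle m,n\rangle,
\end{equation}
and a root $n$ is real if and only if $\langle n,n\rangle>0$.

Extension of scalars to $\overline\F_p$ gives representations of an ordinary quiver $\widetilde Q$, which does not depend on $p$. Its vertices are the pairs $(i,s)$ with $s\in\Z/t_i$. Each arrow $i\to j$ lifts to arrows $(i,s)\to(j,s)$, one for each $s\in\Z/\lcm(t_i,t_j)$. The vertex $(i,s)$ is joined to the fibre over $j$ by exactly $|b_{ij}|$ arrows. Frobenius acts through the automorphism $\sigma\colon s\mapsto s+1$. A dimension vector $n$ becomes the $\sigma$-invariant vector $\tilde n$ with $\tilde n_{(i,s)}=n_i$.

The following is a weak form of Kac's theorem for valued quivers \cite{Hu}. We include the usual folding argument.

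\begin{lem}\label{lem:kac}
If $M$ is indecomposable, the primitive vector $n$ on the ray of $\udim M$ is a root of $\Delta(A(B))$.
\end{lem}

\begin{proof}
Over $\overline\F_p$ the representation $M$ is a sum of Galois conjugates of one indecomposable. By Kac's theorem \cite{Kac80}, $\tilde n$ is therefore proportional to the sum of the $\sigma$-orbit of a positive root $\beta$ of $\widetilde Q$. We show, by induction on the height of $\beta$, that every primitive $n\geq0$ with this property is a root.

The support of $n$ is connected. If $A(B)n\le0$, then $n$ is a root by \cite[Lemma 5.3]{Kac90}. Otherwise choose $i$ with $(A(B)n)_i>0$. Let $\tilde s_i$ be the product of the commuting reflections at the vertices over $i$. It commutes with $\sigma$ and acts on invariant vectors as $s_i$. If $\beta$ is a simple root over $i$, then $n=\alpha_i$. If not, $\tilde s_i\beta$ is a positive root of smaller height. Then $s_i(n)$ is a root by induction, and so is $n$.
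\end{proof}

\subsection{Simple and semistable representations}

Call $n\in N_\ell$ \emph{balanced} if its support is strongly connected with at least two vertices, and
\[
\langle\alpha_i,n\rangle\le0,\qquad\langle n,\alpha_i\rangle\le0\qquad\text{for all }i .
\]
These inequalities say that $n_i\le\out_i(n)$ and $n_i\le\inn_i(n)$.

\begin{lem}\label{lem:simple}
If $n$ is balanced and $p$ is large enough, there is a simple representation of dimension $n$.
\end{lem}

\begin{proof}
We may assume that $n$ has full support. Let $e$ be the greatest common divisor of the $t_i$. Replacing $t_i$ by $t_i/e$ and the ground field by $\F_q$, where $q=p^e$, does not change the category. We make this replacement, so that the $t_i$ are coprime.

Every component of $\widetilde Q$ meets every fibre. It is therefore stable under each $\sigma^{t_i}$, and hence under $\sigma$. So $\widetilde Q$ is connected. Every arrow of $Q(B)$ lies on an oriented cycle, and this cycle lifts to a cycle through any given lift of the arrow. So $\widetilde Q$ is strongly connected.

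Suppose first that $\widetilde Q$ is an oriented cycle. Then $b_{ij}=-b_{ji}=1$ along each arrow, so all $t_i$ equal $1$ and $\widetilde Q=Q(B)$. Since $n$ is balanced, it is constant. Put the identity on all arrows but one, and on the last a matrix with irreducible characteristic polynomial. This representation is simple.

Otherwise we use the theorem of Le Bruyn and Procesi \cite[Theorem 4]{LP}. It states that a strongly connected quiver other than an oriented cycle has a simple complex representation in each positive dimension vector whose Euler pairings with all vertices, on both sides, are nonpositive. This applies to $\tilde n$.

By Burnside's theorem, the paths then span the endomorphism algebra of the total space of this representation. A suitable minor is thus a nonzero integer polynomial $\Phi$ on the representation space of dimension $\tilde n$. Over any field, a representation at which $\Phi$ does not vanish is simple.

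For large $p$, the polynomial $\Phi$ is nonzero modulo $p$ and has degree less than $q$. The representations of the valued quiver on the spaces $K_i^{n_i}$ are the points of an $\F_q$-form of the representation space, so $\Phi$ does not vanish on all of them. One of them is therefore simple over $\overline\F_p$, and hence simple.
\end{proof}

A representation $M$ is \emph{$\theta$-semistable} if $\theta(\udim M)=0$ and $\theta(\udim U)\le0$ for all $U\subset M$.

For each $n\in N_\ell$ we now fix a generic point $\theta_n\in n^\perp$, independent of $p$. We take it so close to $\omega(n,\cdot)$ that Theorem~\ref{thm:GHKK}(a) applies, and that $\theta_n(\alpha_i)$ has the sign of $\omega(n,\alpha_i)$ whenever the latter is nonzero.

If the support of $n$ is not strongly connected, we impose one more condition. Choose a proper nonempty subset of the support from which no arrow leads to the rest of the support. Let $n'$ be the restriction of $n$ to this subset. Then $\omega(n,n')\ge0$ and $n'\notin\R n$, so we can require $\theta_n(n')>0$.

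\begin{lem}\label{lem:empty}
If $n$ is neither balanced nor a multiple of a simple root, there is no $\theta_n$-semistable representation of dimension $n$.
\end{lem}

\begin{proof}
Let $M$ be one. If the support is not strongly connected, $M$ has a subrepresentation of dimension $n'$, contradicting $\theta_n(n')>0$. So $\langle\alpha_i,n\rangle>0$ or $\langle n,\alpha_i\rangle>0$ for some $i$. By genericity $\theta_n(\alpha_i)\ne0$.

If $\langle\alpha_i,n\rangle>0$, then $S_i$ embeds in $M$. Hence $\theta_n(\alpha_i)<0$ and $\omega(n,\alpha_i)\le0$, and \eqref{eq:euler} gives $\langle n,\alpha_i\rangle>0$. Dually, if $\langle n,\alpha_i\rangle>0$, then $S_i$ is a quotient of $M$, so $\theta_n(\alpha_i)>0$ and $\langle\alpha_i,n\rangle>0$. Thus both inequalities hold, and $\theta_n(\alpha_i)$ is both negative and positive.
\end{proof}

\subsection{Weighted counting}

Specialize to $v=\sqrt p$. Consider the real algebra with basis $y^n$, $n\in N_\ell\cup\{0\}$, and product $y^my^n=v^{\omega(m,n)}y^{m+n}$, truncated above height $\ell$. Setting $X_n=y^n/(v-v^{-1})$ identifies $G$ with the group of elements with constant term $1$.

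A \emph{weight} $\chi$ assigns a real number to each isomorphism class of simple representations, with $\chi(S_i)=1$. Let $\chi(M)$ be the product of its values on the composition factors of $M$. Summing over isomorphism classes, put
\[
w(M)=\frac{v^{\langle M,M\rangle}}{|\Aut M|}\,y^{\udim M},\qquad Z_\chi=\sum_M\chi(M)\,w(M)\in G .
\]

\begin{lem}\label{lem:HN}
For every $\theta$, the factor $(Z_\chi)^0_\theta$ is the sum of $\chi(M)w(M)$ over the $\theta$-semistable $M$. In particular, if $\kappa_n(Z_\chi,\theta)\ne0$, there is a $\theta$-semistable representation of dimension $n$.
\end{lem}

\begin{proof}
We follow \cite{Rei}. Let $h^E_{MU}$ be the number of subrepresentations of $E$ that are isomorphic to $U$ and have quotient isomorphic to $M$. Riedtmann's formula gives
\[
\sum_E\frac{h^E_{MU}}{|\Aut E|}=\frac{p^{-\langle M,U\rangle}}{|\Aut M|\,|\Aut U|}.
\]
By \eqref{eq:euler} this means $\sum_Eh^E_{MU}w(E)=w(M)w(U)$. The same identity holds for $\chi w$, since $\chi$ is multiplicative on short exact sequences.

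Every $E$ has a unique filtration $E_1\subset E_2\subset E$ such that $\theta$ is positive on all nonzero quotients of $E_1$, the subquotient $E_2/E_1$ is semistable, and $\theta$ is negative on all nonzero subrepresentations of $E/E_2$. Hence $Z_\chi=Z^-Z^0Z^+$, where the factors are the sums over these three classes, in the reverse order. This is the factorization attached to $\theta$.

Finally, each term of $\log Z^0$ in degree $n$ comes from semistable representations whose dimensions add up to $n$. Their direct sum is semistable.
\end{proof}

By Lemma~\ref{lem:coord} there is a unique element $\hat g\in G$, defined over $R$, such that
\[
\kappa_n(\hat g,\theta_n)=
\begin{cases}
\dfrac{(-1)^{k+1}}{k\,[kt_i]}&\text{if }n=k\alpha_i,\\[2mm]
0&\text{if $n$ is not a multiple of a simple root.}
\end{cases}
\]
By Theorem~\ref{thm:GHKK}(a), its specialization at $v=1$ is $g_B$.

\begin{prop}\label{prop:weights}
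For every sufficiently large prime $p$ there is a weight $\chi$ such that $Z_\chi=\hat g|_{v=\sqrt p}$.
\end{prop}

\begin{proof}
Take $p$ so large that Lemma~\ref{lem:simple} applies to all balanced $n\in N_\ell$. By Lemma~\ref{lem:coord} it suffices to match the numbers $\kappa_n(\,\cdot\,,\theta_n)$.

Let $n=k\alpha_i$. The $\theta_n$-semistable representations are the $S_i^m$. Writing $y=y^{\alpha_i}$, Euler's identity gives
\[
\sum_{m\ge0}\frac{v^{t_im^2}y^m}{|\mathrm{GL}_m(K_i)|}=\exp\sum_{k\ge1}\frac{(-1)^{k+1}y^k}{k\,(v^{kt_i}-v^{-kt_i})}.
\]
So $\kappa_n(Z_\chi,\theta_n)$ has the required value for every $\chi$.

If $n$ is neither balanced nor a multiple of a simple root, then $\kappa_n(Z_\chi,\theta_n)=0$ for every $\chi$, by Lemmas~\ref{lem:empty} and~\ref{lem:HN}.

Let $n$ be balanced. A simple representation of dimension $n$ is $\theta_n$-semistable, so
\[
\kappa_n(Z_\chi,\theta_n)=(v-v^{-1})\,v^{\langle n,n\rangle}\sum_{\substack{S\text{ simple}\\ \udim S=n}}\frac{\chi(S)}{|\Aut S|}+\rho_n ,
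\]
where $\rho_n$ depends only on the values of $\chi$ on simples of smaller height. The sum is nonempty by Lemma~\ref{lem:simple}. We can therefore choose $\chi$, by induction on the height, so that all these numbers vanish.
\end{proof}

\begin{thm}\label{thm:walls}
Let $\theta\in n^\perp$ be generic and suppose $\kappa_n(g_B,\theta)\ne0$. For all sufficiently large $p$ there is a $\theta$-semistable representation of dimension $n$. The primitive vector on the ray of $n$ is a root of $\Delta(A(B))$.
\end{thm}

\begin{proof}
The rational function $\kappa_n(\hat g,\theta)\in R$ is nonzero at $v=1$. So it is nonzero at $v=\sqrt p$ for all large $p$. Proposition~\ref{prop:weights} and Lemma~\ref{lem:HN} give the representation. Its indecomposable summands are semistable, so their dimension vectors are proportional to $n$ by genericity. Now apply Lemma~\ref{lem:kac}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:root}}

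Let $\ell$ be the height of $c$. By Theorem~\ref{thm:GHKK}(b), Theorem~\ref{thm:walls} applies to $c$ and a generic point $\theta$ of its facet. Since $c$ is primitive, it is a root. Let $M$ be $\theta$-semistable of dimension $c$. By genericity and primitivity, $\theta$ is negative on every proper nonzero subrepresentation of $M$. So $M$ is stable, and hence a brick. This proves (1).

Let $J$ be the support of $c$. If $J$ is acyclic, then $c\in\Cp(B_J)$ by Lemma~\ref{lem:sub}. The $c$-vectors of an acyclic skew-symmetrizable matrix are real roots \cite{ST}, so $c$ is real.

Conversely, suppose $\langle c,c\rangle>0$. The space $\Ext^1(M,M)$ is a vector space over the field $\End M$ and has smaller $\F_p$-dimension than that field, so it is zero. The orbit of $M\otimes\overline\F_p$ in the representation space of $\widetilde Q$ is therefore dense. An oriented cycle in $J$ would give an oriented cycle without repeated vertices in the support of $\tilde c$. The trace along it would be a nonconstant invariant polynomial, which is impossible. This proves (2).

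In this last situation $M$ is a rigid indecomposable representation of an acyclic valued quiver. Its dimension vector belongs to $\Dv(B_J)$ by \cite[Proposition 5]{RuS}, and so to $\Dv(B)$. This proves (3). \qed

\section{Type $D_4^{(1,1)}$: the tube method}\label{sec:sphere}

\subsection{The categorical model}

Let $\mathcal H$ be the category of coherent sheaves on a complex weighted projective line of type $(2,2,2,2)$, and let $\mathcal K$ be its cluster category. We use the following facts from \cite{BKL,BG}.

The category $\mathcal K$ is $2$-Calabi--Yau and has the same indecomposables as $\mathcal H$. These form standard tubes of rank one or two in $\mathcal H$, and $X[1]\cong\tau X$, $X[2]\cong X$. Morphisms are graded in degrees zero and one:
\[
\Hom_{\mathcal K}(X,Y)=\Hom_{\mathcal H}(X,Y)\oplus\Ext^1_{\mathcal H}(X,\tau^{-1}Y).
\]
The second summand is dual to $\Hom_{\mathcal H}(Y,X)$. Nonzero maps in $\mathcal H$ between distinct tubes strictly increase the slope. The rigid indecomposables are the quasi-simple objects of the tubes of rank two. They correspond bijectively to the cluster variables of type $D_4^{(1,1)}$, and the cluster-tilting objects correspond to the seeds.

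Let $T=\bigoplus T_i$ be a cluster-tilting object such that the $T_i[1]$ correspond to the initial variables. Put $\Lambda=\End_{\mathcal K}(T)$ and $F=\Hom_{\mathcal K}(T,-)$. Then $F$ induces an equivalence $\mathcal K/\add T[1]\simeq\operatorname{mod}\Lambda$.

By $\tau$-tilting theory \cite{AIR,As,Tr}, $\Cp(B)$ is the set of dimension vectors of the bricks that label the mutations. We need two properties of these labels.
\begin{enumerate}
\item[(L1)] If $X\notin\add T[1]$ is a rigid indecomposable, the quotient of $FX$ by the images of its radical endomorphisms is a label \cite{As}.
\item[(L2)] A label has no self-extensions. Indeed, by reduction \cite{Ja}, its extension closure is the module category of a local quotient of a cluster-tilted algebra at one vertex. This quotient is $\mathbb C$, since the quivers have no loops.
\end{enumerate}

\begin{lem}\label{lem:dsphere}
Let $X\notin\add T[1]$ be a rigid indecomposable. Its $d$-vector is $\udim FX$ if $X\notin\add T$, and is $\udim FT_i-\alpha_i$ if $X=T_i$.
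\end{lem}

\begin{proof}
Let $\gamma$ be the tagged arc of $X$ on the four-punctured sphere, and let $\gamma_i$ be the initial arcs. The vector $\udim FX$ is the top degree of the $F$-polynomial of $X$. By \cite{Yu1}, its $i$-th coordinate is the intersection number $\operatorname{Int}(\gamma_i,\gamma)$. The $i$-th coordinate of the $d$-vector is the pairing $(\gamma_i|\gamma)$ of \cite[Theorem 8.6]{FST}.

On this surface no tagged arc is a loop. Both numbers therefore count the crossings plus the common endpoints with different tags, up to a correction when the underlying arcs agree. In that case the pairing subtracts $1$, while $\operatorname{Int}$ subtracts $1$ only when exactly one tag differs. So they differ only when $\gamma$ is $\gamma_i$ with both tags changed, and then they equal $2$ and $1$; see also \cite{Yu2}.

Changing both tags reverses both spirals of the elementary lamination of $\gamma_i$, and so negates its shear coordinates. These coordinates give the $g$-vector \cite{Re}. Thus $\gamma$ has the opposite $g$-vector to $\gamma_i$, and its object is $T_i$.
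\end{proof}

\subsection{Comparison of the two sets}

\begin{prop}\label{prop:sphere}
If $B$ is of cluster type $D_4^{(1,1)}$, then $\Cp(B)=\Dv(B)$.
\end{prop}

\begin{proof}
We first show $\Dv(B)\subset\Cp(B)$. Let $X\notin\add T[1]$ be a rigid indecomposable. The algebra $\End_{\mathcal K}(X)$ has dimension two. Its radical is spanned by the connecting map $s\colon X\to X[2]\cong X$ of the Auslander--Reiten triangle, and $s$ factors through every nonzero map starting at $X$.

If $X\notin\add T$, there is a nonzero map $X\to T[1]$. Then $Fs=0$ and $FX$ is a brick. If $X=T_i$, then $Fs$ is nonzero and kills the radical of the projective module $FT_i$, so its image has dimension $\alpha_i$. In both cases the $d$-vector of $X$ is in $\Cp(B)$, by (L1) and Lemma~\ref{lem:dsphere}.

For the converse, let $FY$ be a label, where $Y$ is indecomposable and lies in a tube $\mathcal T$. We make two observations.
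\begin{itemize}
\item If $T_j\notin\mathcal T$, one of $\Hom_{\mathcal H}(T_j,-)$ and $\Ext^1_{\mathcal H}(T_j,-)$ vanishes on $\mathcal T$. Hence $\Hom_{\mathcal K}(T_j,-)$ is exact on $\mathcal T$.
\item An element of $\End_{\mathcal H}(Y)$ killed by $F$ factors in $\mathcal H$ through summands of $T[1]$ lying in $\mathcal T$. This follows by taking degree zero components and comparing slopes.
\end{itemize}

Suppose $\mathcal T$ contains no summand of $T$. Then $F$ is injective on $\End_{\mathcal H}(Y)$, so the quasi-length of $Y$ is at most the rank of $\mathcal T$. If they are equal, $Y$ has a self-extension with indecomposable middle term. The functor $F$ sends it to a nonsplit self-extension of $FY$, contrary to (L2). So $Y$ is rigid, and $\udim FY$ is its $d$-vector.

Suppose $\mathcal T$ contains $E=T_i$. Its other quasi-simple object is $E'=T_i[1]$, and it contains no other summand of $T$. We have $FE'=0$. We denote objects of $\mathcal T$ by their alternating composition series.

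If $E$ occurs twice in $Y$, then $Y$ has a nilpotent endomorphism whose image has $E$ as a factor. It does not factor through copies of $E'$, so $FY$ is not a brick. Thus $Y$ is one of $E$, $EE'$, $E'E$ and $E'EE'$. The module $FE$ is not a brick, as we saw above.

For $Y=E'EE'$, put $Y_5=E'EE'EE'$. There is an exact sequence
\[
0\to Y\to Y_5\oplus E'\to Y\to0 .
\]
The functor $\Hom_{\mathcal K}(T_i,-)$ vanishes on all its terms, and the other $\Hom_{\mathcal K}(T_j,-)$ are exact on it. So the indecomposable module $FY_5$ is a self-extension of $FY$, contrary to (L2).

It remains to consider $Y=EE'$ and $Y=E'E$. For $j\ne i$, the $j$-th coordinates of $\udim FY$ and $\udim FE$ agree by exactness. The $i$-th coordinate of $\udim FY$ is
\[
\dim\Hom_{\mathcal H}(E,Y)+\dim\Hom_{\mathcal H}(Y,E)=1,
\]
while that of $\udim FE$ is $2$. So $\udim FY$ is the $d$-vector of $T_i$.
\end{proof}

\section{Obstructions to property (E)}\label{sec:fail}

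In this section all matrices are skew-symmetric, and we identify them with quivers.

\subsection{Rank three}

\begin{prop}\label{prop:three}
A connected quiver with three vertices and property {\rm(E)} is of type $A_3$ or $\widetilde A_{2,1}$.
\end{prop}

\begin{proof}
Consider a cyclic quiver $Q$ with $a$ arrows $1\to2$, $b$ arrows $2\to3$ and $c$ arrows $3\to1$, where $ac>b$. Mutating at $1$ and then at $3$ produces the $c$-vector
\[
u=(a,\,1,\,ac-b).
\]
Assume that a mutation class has property (E) and is of neither of the two types. We shall find such a $Q$ in the class for which $u$ cannot be the $d$-vector of a variable $x$.

\emph{Case 1: every quiver in the class is cyclic.} Then $ac>b$ and $bc>a$ for each of them, so all multiplicities are at least $2$. Choose any $Q$, labelled so that $a\le c$.

Follow the $i$-th coordinate of the new $d$-vectors along a mutation sequence without immediate repetitions. It is $0$ until the first mutation at $i$, where it is $1$. From then on it increases strictly. Indeed, if the newest variable has the strictly largest value $h$, the next one has value at least $2h-h'$ for some $h'<h$.

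Since $u_2=1$ and $u_1,u_3>0$, the variable $x$ is obtained by an alternating word in $1$ and $3$ that contains both letters, followed by $2$. Suppose the word is $3,1$. It produces the $d$-vectors $(0,0,1)$ and $(1,0,c)$, and the last mutation gives $u_3\ge cu_1$, which is false. In every other word the first $1$ is followed by $3$. That mutation produces a first coordinate equal to $c$, so $u_1>c\geq a$, which is false too.

\emph{Case 2: the class contains an acyclic quiver.} We choose in it a quiver $Q_0$ with $b$ arrows $3\to2$, $a$ arrows $2\to1$ and $c_0$ arrows $3\to1$, where $c_0=-1$ stands for one arrow $1\to3$. We can arrange one of the following:
\begin{enumerate}
\item[(i)] $c_0\ge1$ and $abc_0\ge2$;
\item[(ii)] $c_0=0$ and $a,b\ge2$;
\item[(iii)] $c_0=-1$ and $a=b\ge2$.
\end{enumerate}
Indeed, (i) covers the acyclic triangles other than $\widetilde A_{2,1}$. All orientations of a path are mutation equivalent, and (ii) covers the paths without a single arrow. In (iii), the quiver $\mu_3(Q_0)$ is the path with multiplicities $a$ and $1$. This covers the remaining paths other than $A_3$.

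We claim that every $m\in\Cp(Q_0)$ with three positive coordinates satisfies
\begin{equation}\label{eq:quad}
m_1^2+m_2^2+m_3^2-am_1m_2-bm_2m_3-c_0m_1m_3=1 .
\end{equation}
In (i) and (ii) this says that $m$ is a real root. In (iii), by \eqref{eq:cmut}, the path $\mu_3(Q_0)$ has a $c$-vector $(m_1,m_2,m_3')$ where $m_3'$ is $m_1-m_3$ or $am_2-m_3$. Inequality \eqref{eq:cbound} at the leaf $1$ gives $m_1\le m_3'$, so $m_3'=am_2-m_3$. This vector is a real root of the path, and its quadratic equation is \eqref{eq:quad}.

Let $Q=\mu_2(Q_0)$, so that $c=ab+c_0$. Put $r_1=au_1$ and $r_3=bu_3$. In all three cases
\[
r_3-r_1=abc-a^2-b^2=(a^2-1)(b^2-1)+abc_0-1>0 .
\]
In particular $ac>b$.

Let $m$ be the $d$-vector of $x$ with respect to the seed with quiver $Q_0$. By Lemma~\ref{lem:dineq} we have $m_1=u_1$, $m_3=u_3$ and $m_2\ge r_3-1\ge r_1$. By (E) we have $m\in\Cp(Q_0)$, so \eqref{eq:cbound} gives $m_2\le r_3$. The left side of \eqref{eq:quad} now equals
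\[
(m_2-r_1)(m_2-r_3)+u_1^2+u_3^2-cu_1u_3=(m_2-r_1)(m_2-r_3)+r_1-r_3 .
\]
This is negative, a contradiction.
\end{proof}

\subsection{Two quivers of rank four}

The first example is a small instance of the phenomenon found in \cite{MR}.

\begin{lem}\label{lem:annulus}
Type $\widetilde A_{3,1}$ does not have property {\rm(E)}.
\end{lem}

\begin{proof}
Take the quiver with arrows $1\Rightarrow2$, $2\to3$, $3\to1$ and $3\to4$. The mutations $3,1,2,4,2,3,1$ produce, in this order, the $d$-vectors
\[
(0,0,1,0),\ (1,0,1,0),\ (1,1,1,0),\ (1,1,1,1),\ (0,0,1,1),\ (1,0,1,1),\ (1,1,1,2).
\]
The last one violates \eqref{eq:cbound} at the vertex $4$.
\end{proof}

\begin{lem}\label{lem:torus}
The quiver of the torus with one boundary component, one marked point on it and no punctures does not have property {\rm(E)}.
\end{lem}

\begin{proof}
The quiver has arrows $1\to2$, $1\to4$, $3\to1$, $2\Rightarrow3$, $4\to2$ and $3\to4$. Under the mutations $1,3,2,1,4$ the second $c$-vector takes the values
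\[
(1,1,0,0),\ (1,1,0,0),\ (-1,-1,0,0),\ (-1,0,0,0),\ (1,2,2,1).
\]
We show that $(1,2,2,1)$ is not a $d$-vector. Reading and Stella \cite[\S2]{RS} proved that, for this surface, mutation of the initial seed at $k$ acts on all $d$-vectors by
\[
d_k\mapsto\max(\inn_k(d),\out_k(d))-d_k ,
\]
the other coordinates being fixed.

Let $\Sigma$ be the set of vectors $(a,b,c,a)$ such that $a-1$, $b-1$, $c-1$ are nonnegative and one of them is the sum of the other two. After a mutation at $1$, $2$, $3$ or $4$ we recover the same quiver by listing the vertices as $2341$, $1324$, $1324$ or $4123$, respectively. A vector of $\Sigma$ becomes, respectively,
\[
(b,c,a,b),\quad(a,\,c,\,2\max(a,c)-b,\,a),\quad(a,\,2\max(a,b)-c,\,b,\,a),\quad(c,a,b,c).
\]
All four lie in $\Sigma$. So no vector of $\Sigma$ ever acquires a negative coordinate. The $d$-vector of a cluster variable does acquire one, when we reach a seed containing that variable. Since $(1,2,2,1)\in\Sigma$, it is not a $d$-vector.
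\end{proof}

\section{Proof of Theorem \ref{thm:range}}\label{sec:end}

Property (E) holds in finite type by \cite{NS}, and in rank at most two by the acyclic case \cite{CK,NC}. It holds in type $D_4^{(1,1)}$ by Proposition~\ref{prop:sphere}. It then holds in types $\widetilde D_4$, $\widetilde A_{2,2}$ and $\widetilde A_{2,1}$ by Lemma~\ref{lem:sub}.

Conversely, let $Q$ be a connected quiver with at least three vertices and property (E). By Lemma~\ref{lem:sub}, every full subquiver of every quiver in its class has property (E).

If the class were infinite, one of its quivers would have an arrow of multiplicity at least $3$. This arrow would lie in a connected full subquiver with three vertices, contrary to Proposition~\ref{prop:three}. So the class is finite. By the classification of Felikson, Shapiro and Tumarkin \cite{FeST}, $Q$ comes from a marked surface or is of one of the types $E_n$, $\widetilde E_n$, $E_n^{(1,1)}$ (with $n=6,7,8$), $X_6$, $X_7$.

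\emph{Exceptional types.} The types $E_n$ are finite. Each of the types $\widetilde E_n$ and $E_n^{(1,1)}$ contains the quiver of a squid tilting sheaf \cite{BKL,BG}. This is a double arrow lying on three oriented triangles, with paths attached to the third vertices of the triangles, and at least one of these paths is nontrivial. The standard quivers $X_6$ and $X_7$ also contain a triangle with a double arrow, together with a vertex joined only to the third vertex of that triangle, by a single arrow. All these classes thus contain a full subquiver of type $\widetilde A_{3,1}$, and Lemma~\ref{lem:annulus} excludes them.

\emph{Surfaces of positive genus.} Cutting a surface along an arc deletes a vertex from the quiver of a triangulation containing that arc \cite{FST}. The once-punctured torus is excluded by Proposition~\ref{prop:three}. Any other surface of positive genus either is the surface of Lemma~\ref{lem:torus}, or has a loop that cuts out a copy of it. So all of them are excluded.

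\emph{Surfaces of genus zero.} A cut between two punctures creates a boundary component with two marked points. A cut from a puncture to a boundary component adds two marked points to that component. A cut between two boundary components merges them into one with at least four marked points.

With these cuts we reach an unpunctured annulus with at least three marked points on one side, unless the surface is one of the following:
\begin{itemize}
\item a disk with at most one puncture;
\item an unpunctured annulus with at most two marked points on each side;
\item a twice-punctured monogon or digon;
\item the sphere with four punctures.
\end{itemize}
If we do reach such an annulus, cutting off triangles leaves the annulus of type $\widetilde A_{3,1}$, which is excluded by Lemma~\ref{lem:annulus}. The listed surfaces give finite type, rank two, and the types $\widetilde A_{2,1}$, $\widetilde A_{2,2}$, $\widetilde D_4$ and $D_4^{(1,1)}$. \qed

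\begin{thebibliography}{99}\small
\bibitem{AIR} T. Adachi, O. Iyama, I. Reiten, \emph{$\tau$-tilting theory}, Compos. Math. 150 (2014).
\bibitem{As} S. Asai, \emph{Semibricks}, Int. Math. Res. Not. (2020).
\bibitem{BG} M. Barot, C. Geiss, \emph{Tubular cluster algebras I: categorification}, Math. Z. 271 (2012).
\bibitem{BKL} M. Barot, D. Kussin, H. Lenzing, \emph{The cluster category of a canonical algebra}, Trans. Amer. Math. Soc. 362 (2010).
\bibitem{Br} T. Bridgeland, \emph{Scattering diagrams, Hall algebras and stability conditions}, Algebr. Geom. 4 (2017).
\bibitem{BMR} A. Buan, R. Marsh, I. Reiten, \emph{Denominators of cluster variables}, J. London Math. Soc. 79 (2009).
\bibitem{CK} P. Caldero, B. Keller, \emph{From triangulated categories to cluster algebras II}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006).
\bibitem{CL} P. Cao, F. Li, \emph{The enough $g$-pairs property and denominator vectors of cluster algebras}, Math. Ann. 377 (2020).
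\bibitem{Fei} J. Fei, \emph{Ramified quivers with potentials, monodromy characters, and cluster bases I}, arXiv:2610.09868.
\bibitem{FeST} A. Felikson, M. Shapiro, P. Tumarkin, \emph{Skew-symmetric cluster algebras of finite mutation type}, J. Eur. Math. Soc. 14 (2012).
\bibitem{FST} S. Fomin, M. Shapiro, D. Thurston, \emph{Cluster algebras and triangulated surfaces. Part I}, Acta Math. 201 (2008).
\bibitem{FZ} S. Fomin, A. Zelevinsky, \emph{Cluster algebras IV: coefficients}, Compos. Math. 143 (2007).
\bibitem{GHKK} M. Gross, P. Hacking, S. Keel, M. Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. 31 (2018).
\bibitem{Hu} A. Hubery, \emph{Quiver representations respecting a quiver automorphism: a generalisation of a theorem of Kac}, J. London Math. Soc. 69 (2004).
\bibitem{Ja} G. Jasso, \emph{Reduction of $\tau$-tilting modules and torsion pairs}, Int. Math. Res. Not. (2015).
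\bibitem{Kac80} V. Kac, \emph{Infinite root systems, representations of graphs and invariant theory}, I, Invent. Math. 56 (1980); II, J. Algebra 78 (1982).
\bibitem{Kac90} V. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.
\bibitem{KS} M. Kontsevich, Y. Soibelman, \emph{Wall-crossing structures in Donaldson--Thomas invariants, integrable systems and mirror symmetry}, arXiv:1303.3253.
\bibitem{LZ} D. Labardini-Fragoso, A. Zelevinsky, \emph{Strongly primitive species with potentials I: mutations}, Bol. Soc. Mat. Mex. 22 (2016).
\bibitem{LP} L. Le Bruyn, C. Procesi, \emph{Semisimple representations of quivers}, Trans. Amer. Math. Soc. 317 (1990).
\bibitem{MR} R. Marsh, I. Reiten, \emph{Rigid and Schurian modules over cluster-tilted algebras of tame type}, Math. Z. 284 (2016).
\bibitem{MP} S. Mozgovoy, B. Pioline, \emph{Attractor invariants, brane tilings and crystals}, arXiv:2012.14358.
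\bibitem{NC} A. N\'ajera Ch\'avez, \emph{On the $c$-vectors of an acyclic cluster algebra}, Int. Math. Res. Not. (2015).
\bibitem{Na} T. Nakanishi, \emph{Cluster algebras and scattering diagrams}, MSJ Memoirs 41, 2023.
\bibitem{NS} T. Nakanishi, S. Stella, \emph{Diagrammatic description of $c$-vectors and $d$-vectors of cluster algebras of finite type}, Electron. J. Combin. 21 (2014), P1.3.
\bibitem{NZ} T. Nakanishi, A. Zelevinsky, \emph{On tropical dualities in cluster algebras}, Contemp. Math. 565 (2012).
\bibitem{Re} N. Reading, \emph{Universal geometric cluster algebras from surfaces}, Trans. Amer. Math. Soc. 366 (2014).
\bibitem{RS} N. Reading, S. Stella, \emph{Initial-seed recursions and dualities for $d$-vectors}, Pacific J. Math. 293 (2018).
\bibitem{Rei} M. Reineke, \emph{The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli}, Invent. Math. 152 (2003).
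\bibitem{RuS} D. Rupel, S. Stella, \emph{Some consequences of categorification}, SIGMA 16 (2020), 007.
\bibitem{ST} D. Speyer, H. Thomas, \emph{Acyclic cluster algebras revisited}, arXiv:1203.0277.
\bibitem{Tr} H. Treffinger, \emph{On sign-coherence of $c$-vectors}, J. Pure Appl. Algebra 223 (2019).
\bibitem{Yu1} T. Yurikusa, \emph{Combinatorial cluster expansion formulas from triangulated surfaces}, Electron. J. Combin. 26 (2019).
\bibitem{Yu2} T. Yurikusa, \emph{Denominator vectors and dimension vectors from triangulated surfaces}, arXiv:2305.08097.
\end{thebibliography}

\end{document}
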